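# Exact Gibbs States and Correlation Length for the Hyperbolic Moser–Calogero Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the classical gas with pair potential $\sinh^{-2}$ beyond its equation of state. In scattering variables, the thermal and generalized Gibbs states of the semi-infinite gas are Poisson processes, and the particles are read off from the spectrum of an explicit random operator. The correlation length and an exponential correction to the partition function on a circle are determined exactly by a Baxter type equation, up to the first level crossing of the transfer operator.

## 1. Introduction

For an integrable gas one expects the Gibbs measures to become simple in action-angle variables. This idea has mainly produced free energies and mean values of conserved quantities. It has said much less about the arrangement of the particles in space. We obtain exact information of this second kind for the hyperbolic potential of Moser and Calogero [1, 2]. If $g$ is the coupling, $\gamma=g\sqrt\beta$, and momenta are measured in units of $\beta^{-1/2}$, then

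$$\beta H=\sum_j\frac{p_j^2}{2}+\sum_{j<k}U(x_j-x_k),\qquad U(x)=\frac{\gamma^2}{4\sinh^2(x/2)}=\gamma^2\sum_{k\ge1}ke^{-k|x|}.$$

Vaninsky [3] proposed to compute the thermodynamics by decomposing the Gibbs state into independent variables. His argument rests on three unproved assumptions, the last being the asymptotics of a Jacobian. It led to a conjectural equation of state for the rational potential $x^{-2}$, with a similar one expected for $\sinh^{-2}x$. The rational equation of state is known [4, 5, 6]. It disagrees with the conjecture, which gives twice the ideal gas pressure at low density.

For the hyperbolic potential, the closest work is that of Spohn [7, Chapter 11]. He confined the gas by exponential walls and used the scattering variables of Ruijsenaars [8] to find the joint law of the eigenvalues of the Lax matrix. A mean field argument then gave the thermodynamic Bethe ansatz equation

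$$n=w\,e^{-\phi*n},\qquad \phi(\lambda)=\log(1+\gamma^2/\lambda^2),\tag{1}$$

where $w$ is the Boltzmann weight of one eigenvalue. The resulting density of states was tested numerically in [9].

For the Toda chain, the corresponding theory is rigorous [10]. Limiting spectral measures of the related Jacobi matrices are Dirichlet processes [11], an analog of part (a) of our Theorem 1.

We go beyond (1) in two directions. First, we determine the whole state of the gas next to a wall, at every temperature and activity and for general $w$. Second, we determine the correlation length in the range of activities that precedes the first level crossing. It comes from the equation

$$-Q'(b)Q(-b)-Q(b)Q'(-b)=\sqrt{2\pi}\,z\,e^{b^2/2}\,Q(\gamma+b)\,Q(\gamma-b)\tag{2}$$

for an entire function $Q$, where $z$ is the activity. Wronskian relations and excited-state Bethe equations are familiar in quantum models [12, 13, 14]. We know of no earlier result of either kind for the present gas. The equation of state, which we recover along the way, is that of [7].

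Section 2 describes the Gibbs states. Section 3 expands the partition function on a circle and the pair correlation in terms of a transfer operator. Section 4 derives (2) and identifies the exponents in these expansions. The lemmas are proved at the end of each section.

## 2. Gibbs States in Scattering Variables

For $N$ particles put

$$L_{jk}=p_j\delta_{jk}+\frac{i\gamma(1-\delta_{jk})}{2\sinh((x_j-x_k)/2)},\qquad A=\operatorname{diag}(e^{-x_j}),$$

so that $\beta H=\frac12\operatorname{tr}L^2$. We use the following theorem of Ruijsenaars [8], in the form given in [15, Theorems 1 and 2].

*The eigenvalues $\lambda_j$ of $L$ are distinct. In a suitable orthonormal eigenbasis of $L$,*

$$A_{jk}=\frac{\gamma\sqrt{u_ju_k}}{\gamma-i(\lambda_j-\lambda_k)},\qquad u_j>0.\tag{3}$$

*The map $\{(x_j,p_j)\}\mapsto\{(\lambda_j,u_j)\}$ is a bijection between unordered configurations with distinct $x_j$ and those with distinct $\lambda_j$. It carries $\prod dx_j\,dp_j$ to $\prod d\lambda_j\,du_j/u_j$.*

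By Cauchy's determinant formula, in the same basis,

$$e^{-\ell}(A^{-1})_{jj}=\frac{e^{-s_j}}{u_j},\qquad s_j=\ell-\sum_{k\ne j}\phi(\lambda_j-\lambda_k).\tag{4}$$

Let $w>0$ be bounded and continuous, with $\int(1+\lambda^2)w\,d\lambda<\infty$. The grand canonical Gibbs state between walls at $0$ and $\ell\ge1$ is

$$\frac{1}{\tau_\ell N!}\det w(L)\,\exp\Big(-\sum_j(e^{-x_j}+e^{x_j-\ell})\Big)\,d^Nx\,d^Np,\qquad N=0,1,\dots,$$

where $\tau_\ell$ normalizes it. The thermal state is $w=ze^{-\lambda^2/2}/\sqrt{2\pi}$.

By (3) and (4), the $u_j$ are independent given $\boldsymbol\lambda=\{\lambda_j\}$, with densities proportional to $u^{-1}\exp(-u-e^{-s_j}/u)$. Integrating them out, as in [7], gives $\boldsymbol\lambda$ the density

$$\frac{J}{\tau_\ell N!}\prod_jw(\lambda_j),\qquad J=\prod_jK(s_j),\qquad K(s)=\int_0^\infty e^{-u-e^{-s}/u}\,\frac{du}{u}.\tag{5}$$

The factor $J$ plays the role of the Jacobian in [3], though it is defined by different variables. Since $K'(s)=\int_0^\infty e^{-u-e^{-s}/u}du$ and $K(0)<1$, we have

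$$0<K'<1,\qquad K(s)\le1+s_+,\qquad K'(s)\to1\ \text{ and }\ K(s)/s\to1\quad(s\to+\infty).$$

Let $\psi_\lambda(t)=\sqrt\gamma\,e^{-\gamma t/2-i\lambda t}$, a unit vector of $L^2(0,\infty)$. To a finite measure $\Gamma$ on the line associate the trace class operator

$$\mathcal A(\Gamma)=\int\psi_\lambda\psi_\lambda^*\,\Gamma(d\lambda).$$

**Theorem 1.** *Equation (1) has exactly one nonnegative solution $n$. Let $\Gamma=\sum u_j\delta_{\lambda_j}$, where $\{(\lambda_j,u_j)\}$ is the Poisson process with intensity*

$$n(\lambda)\,d\lambda\cdot u^{-1}e^{-u}\,du .$$

*The following hold as $\ell\to\infty$.*

*(a) The measure $\Gamma_\ell=\sum u_j\delta_{\lambda_j}$ of the gas converges in law to $\Gamma$.*

*(b) Almost surely $\mathcal A(\Gamma)$ has infinitely many positive eigenvalues $a_1>a_2>\cdots$, all simple. Let $\xi_m$ be the unit eigenvectors. Any fixed number of leftmost particles of the gas converge jointly in law to*

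$$x_m=-\log a_m,\qquad p_m=\frac1{a_m}\int\lambda\,|\langle\psi_\lambda,\xi_m\rangle|^2\,\Gamma(d\lambda).\tag{6}$$

*(c) We have $\ell^{-1}\log\tau_\ell\to\int n$. In probability, $\rho_\ell=\ell^{-1}\sum\delta_{\lambda_j}$ converges to the density $\rho$ solving $\rho=n(1-\phi*\rho)$, and*

$$N^{-1}\log J=\log N-S+o(1),\qquad S=-\log v-v\int\rho\log(1-\phi*\rho),\qquad v^{-1}=\int\rho .$$

Thus the limiting state splits into independent variables, and the interaction enters their law only through the replacement of $w$ by $n$.

For $\lambda\in\mathbb R$ and a function $h\ge0$, set

$$s(\lambda)=\ell-\sum_j\phi(\lambda-\lambda_j),\qquad R[h]=\prod_j\frac{K(s_j-h(\lambda_j))}{K(s_j)}\le1,\qquad\phi_\lambda=\phi(\lambda-\cdot).$$

Singling out one point in (5) gives the Georgii–Nguyen–Zessin identity

$$\mathbf E\sum_j\Phi(\lambda_j,\boldsymbol\lambda\setminus\lambda_j)=\mathbf E\int\Phi(\lambda,\boldsymbol\lambda)\,w(\lambda)\,K(s(\lambda))\,R[\phi_\lambda]\,d\lambda .\tag{7}$$

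Hence the correlation functions of $\boldsymbol\lambda$ are bounded by those of the Poisson process of intensity $(\ell+1)w$. The measures $\rho_\ell$ are therefore tight, and their masses are bounded in $L^2$.

Pass to a sequence $\ell\to\infty$ along which they converge in law, and realize it so that $\rho_\ell\to\rho$ weakly almost surely. At this stage $\rho$ may be random. Put $\sigma=1-\phi*\rho$.

**Lemma 1.** *For every $\lambda$, $s(\lambda)/\ell\to\sigma(\lambda)$ in probability. Almost surely $\rho$ has a density not exceeding $w$, and $\inf\sigma>0$.*

**Lemma 2.** *Let $h\ge0$ be bounded and continuous, or let $h=\phi_\lambda$. In probability,*

$$R[h]\to\exp\Big(-\int h\rho/\sigma\Big),\qquad \ell^{-1}\sum_j\log\big(K(s_j)/\ell\big)\to\int\rho\log\sigma .$$

**Proof of Theorem 1.** Let $f$ be a bounded continuous function and $\Psi$ a bounded continuous functional of a measure. Identity (7) gives

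$$\mathbf E\Big[\Psi(\rho_\ell)\int f\,d\rho_\ell\Big]=\mathbf E\int\Psi(\rho_\ell+\ell^{-1}\delta_\lambda)\,f(\lambda)w(\lambda)\,\frac{K(s(\lambda))}{\ell}\,R[\phi_\lambda]\,d\lambda .\tag{8}$$

Pass to the limit using the lemmas. Since $f$ and $\Psi$ are arbitrary, $\rho=w\sigma e^{-\phi*(\rho/\sigma)}$ almost surely. So $n=\rho/\sigma$ solves (1).

The Fourier transform $\hat\phi(k)=2\pi(1-e^{-\gamma|k|})/|k|$ is positive. Two solutions of (1) lie between $0$ and $w$ and satisfy

$$0\le\int(n-\tilde n)\log(n/\tilde n)=-\int(n-\tilde n)\,\phi*(n-\tilde n),$$

so they coincide. Likewise, the difference $d$ of two solutions of $\rho/n+\phi*\rho=1$ satisfies $\int d^2/n+\int d\,\phi*d=0$ and vanishes. Thus $\rho$ is deterministic and does not depend on the sequence. The asymptotics of $J$ now follows from Lemma 2 and $\ell/N\to v$.

For bounded continuous $f\ge0$, rescaling the $u_j$ gives

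$$\mathbf E\big(e^{-\int f\,d\Gamma_\ell}\mid\boldsymbol\lambda\big)=R[\log(1+f)]\to\exp\Big(-\int n\log(1+f)\Big).$$

The limit is the Laplace functional of $\Gamma$, which proves (a).

Next, $\mathbf E(u_j\mid\boldsymbol\lambda)=K'(s_j)/K(s_j)$. By (7), the mean measure of $\Gamma_\ell$ has density

$$w(\lambda)\,\mathbf E\big[K'(s(\lambda))R[\phi_\lambda]\big]\le w(\lambda),\tag{9}$$

which converges to $we^{-\phi*n}=n$. By (5) its total mass is $\partial_\ell\log\tau_\ell$. This completes (c).

For (b), note that (3) is the Gram matrix of the vectors $\sqrt{u_j}\,\psi_{\lambda_j}$. Hence the $e^{-x_m}$ are the positive eigenvalues of $\mathcal A(\Gamma_\ell)$. The corresponding unit eigenvectors of (3) have components $\sqrt{u_j/a_m}\,\langle\psi_{\lambda_j},\xi_m\rangle$. Since $p_m=L_{mm}$ in the original basis, (6) holds exactly with $\Gamma_\ell$ in place of $\Gamma$.

The map $\mathcal A$ is continuous from the weak topology to the trace norm, so the eigenvalues converge in law. The limit has infinite rank, because $\Gamma$ has infinitely many atoms and the $\psi_\lambda$ are linearly independent. Moreover,

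$$e^{-x_m}U(x_{m+1}-x_m)\le\operatorname{tr}(L^2A)=\int\lambda^2\,d\Gamma_\ell ,$$

and the right side has bounded mean by (9). By Fatou's lemma the limiting eigenvalues are simple, so the eigenprojections converge. The same second moment bound lets us pass to the limit in the formula for $p_m$. ∎

Spatial averages can now be computed. For example, expansion in principal minors and the Poisson moment formula give

$$\mathbf E\prod_{m\ge1}(1+te^{-x_m})=\det\big(1+t\,\mathcal A(n\,d\lambda)\big).$$

It remains to prove the lemmas. Put $\phi^M=\min(\phi,M)$ and $\delta_M=2\|w\|_\infty\|\phi-\phi^M\|_1$, so that $\delta_M\to0$.

**Proof of Lemma 1.** The function $\phi^M$ is bounded and Lipschitz, so $\phi^M*\rho_\ell\to\phi^M*\rho$ uniformly. The means of $(\phi-\phi^M)*\rho_\ell(\lambda)$ and $(\phi-\phi^M)*\rho(\lambda)$ are at most $\delta_M$. This proves the first assertion.

Take $f,\Psi\ge0$ in (8) and use $R\le1$. In the limit we get $\rho\le w\sigma_+$ almost surely. In particular, $\phi*\rho$ is continuous and vanishes at infinity.

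Suppose that $\phi*\rho$ has a maximum of at least $1$, attained at $\lambda_0$. Let $\mathcal P_y$ be the Poisson kernel, and put $F(y)=\mathcal P_y*\phi*\rho(\lambda_0)$. Then $F(y)\le F(0)$. From

$$\mathcal P_y*\phi(\lambda)=\log\frac{\lambda^2+(y+\gamma)^2}{\lambda^2+y^2}$$

we obtain

$$F'(y)=2\pi\big(\mathcal P_{y+\gamma}*\rho-\mathcal P_y*\rho\big)(\lambda_0).$$

As $y\downarrow0$, the first term has a positive limit. The second tends to zero, because $\rho\le\|w\|_\infty\sigma_+$ and the continuous function $\sigma_+$ vanishes at $\lambda_0$. So $F$ increases initially, a contradiction. ∎

**Proof of Lemma 2.** Fix $\varepsilon$ and $M$. Call a point $\mu$ *bad* for a configuration if

$$s(\mu)<\varepsilon\ell,\quad\text{or}\quad h(\mu)>M,\quad\text{or}\quad(\phi-\phi^M)*\rho_\ell(\mu)>\varepsilon^2 .$$

Call $j$ bad if $\lambda_j$ is bad for $\boldsymbol\lambda\setminus\lambda_j$. By (7),

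$$\mathbf E\sum_{j\text{ bad}}\frac{1+h(\lambda_j)}{K(s_j)}\le\int(1+h(\mu))\,w(\mu)\,\mathbf P(\mu\text{ is bad})\,d\mu .$$

By Lemma 1 and Markov's inequality, the right side tends to zero when $\ell\to\infty$, then $M\to\infty$, then $\varepsilon\to0$.

The $j$-th factor of $R[h]$ lies between $1-h(\lambda_j)/K(s_j)$ and $1$. Also, both $\ell^{-1}$ and $\ell^{-1}|\log(K(s_j)/\ell)|$ are at most $2/K(s_j)$. Hence the bad indices are negligible in both expressions of the lemma, and in $\int(1+h)\,d\rho_\ell$.

For the other indices we have, uniformly,

$$\frac{s_j}{\ell}=\sigma(\lambda_j)+O(\varepsilon^2+\delta_M)+o(1),\qquad\frac{K(s_j)}{s_j}\to1,$$

$$\log\frac{K(s_j-h(\lambda_j))}{K(s_j)}=-(1+o(1))\,\frac{h(\lambda_j)}{s_j}.$$

The functions $\min(h,M)/\sigma$ and $\log\sigma$ are bounded and continuous. Both limits now follow from $\rho_\ell\to\rho$. ∎

## 3. Thermodynamics on a Finite Circle

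From now on the state is thermal. On a circle of length $\ell$ the grand partition function is

$$\Xi_\ell=\sum_{N\ge0}\frac{z^N}{N!}\int_{[0,\ell)^N}\exp\Big(-\sum_{j<k}\sum_{r\in\mathbb Z}U(x_j-x_k+r\ell)-N\sum_{r\ge1}U(r\ell)\Big)d^Nx .$$

The last term only rescales $z$. So $\Xi_\ell$ is the generating function of the canonical partition functions with Weierstrass potential considered in [3].

Let $\Xi^\circ_\ell$ be the partition function of the interval $[0,\ell]$. Dropping nonnegative terms gives $\Xi_\ell\le\Xi^\circ_\ell$ and $\tau_\ell\le C\,\Xi^\circ_\ell$. For lower bounds, restrict the particles to $[0,\ell-1]$ and apply Jensen's inequality to the energy of the walls or of the periodic images. Its mean is bounded, because the first two correlation functions are at most $z$ and $z^2$. Since $\Xi^\circ_\ell\le e^z\,\Xi^\circ_{\ell-1}$, we obtain $\log\Xi_\ell=\log\tau_\ell+O(1)$.

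Hence on the circle also $\beta p=\int n$, at every activity. As $z\to0$ both $\int n$ and $v^{-1}$ are asymptotic to $z$. So $\beta pv\to1$, and the factor $2$ of [3] is absent here too.

To go further we construct a transfer operator on holomorphic functions, in the manner of Mayer [16]. Cut the line into blocks of length $h$. For a configuration $\omega\subset[0,h)$ with $|\omega|$ points and energy $U(\omega)$, put

$$\nu(d\omega)=e^{-U(\omega)}\frac{d^{|\omega|}y}{|\omega|!},\qquad D=\operatorname{diag}(e^{-kh})_{k\ge1},$$

$$c_k(\omega)=\gamma\sqrt k\sum_{y\in\omega}e^{-k(y+h/2)},\qquad d_k(\omega)=\gamma\sqrt k\sum_{y\in\omega}e^{-k(3h/2-y)} .$$

The vectors $c$ and $d$ are square summable, with norms at most $C|\omega|$. The interaction of blocks $i$ and $j\ge i+2$ equals $c(\omega_j)\cdot D^{j-i-2}d(\omega_i)$, where the dot is bilinear. Keeping only nearest neighbors and using convexity, we get $U(\omega)\ge C^{-1}(|\omega|-1)^3$. Consequently

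$$\int e^{C|\omega|^2}\nu(d\omega)<\infty\quad\text{for every }C.\tag{10}$$

Let $\mathcal F$ be the Bargmann–Fock space of functions of a square summable vector $t=(t_k)$, with the normalized monomials as orthonormal basis. In it,

$$|F(t)|\le e^{|t|^2/2}\|F\|,\qquad\|e^{-c\cdot t}\|=e^{|c|^2/2}.\tag{11}$$

On $L^2(\nu)\otimes\mathcal F$ define

$$(\mathcal T_hF)(\omega,t)=\int z^{|\omega'|}\,e^{-U(\omega,\,h+\omega')-c(\omega')\cdot t}\,F\big(\omega',Dt+d(\omega)\big)\,\nu(d\omega'),$$

where $U(\omega,h+\omega')$ is the interaction of two adjacent blocks. The operator adds one block $\omega'$. The variable $\omega$ is the preceding block, and $t$ records the field of all earlier ones.

**Lemma 3.** *The operator $\mathcal T_h$ is Hilbert–Schmidt and entire in $z$. For $m\ge2$,*

$$\operatorname{Tr}\mathcal T_h^m=\Theta(mh),\qquad\Theta(\ell)=\frac{\Xi_\ell}{\prod_{k\ge1}(1-e^{-k\ell})}.$$

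Write $\mathcal T=\mathcal T_1$. List its eigenvalues $\Lambda_0,\Lambda_1,\dots$ by decreasing modulus, with algebraic multiplicity. At $z=0$ we have $\Xi_\ell=1$, so by Lemma 3 they are $1,e^{-1},e^{-2},e^{-2},\dots$.

Define the *first level crossing* $z_*\in(0,\infty]$ as the largest number such that

$$|\Lambda_0|>|\Lambda_1|>|\Lambda_2|\quad\text{for }0\le z<z_* .$$

On this interval $\Lambda_0$ and $\Lambda_1$ are simple, analytic and positive. Put $P_j=\log\Lambda_j$ for $j=0,1$.

**Theorem 2.** *Let $0<z<z_*$. There is $\delta>0$ such that, as $\ell\to\infty$,*

$$\Xi_\ell=\prod_{k\ge1}(1-e^{-k\ell})\cdot\Big(e^{\ell P_0}+e^{\ell P_1}+O\big(e^{\ell(P_1-\delta)}\big)\Big).\tag{12}$$

*In particular $P_0=\int n$. The one-point and two-point densities on circles of integer length have limits $\varrho$ and $\varrho_2(x)$, and as $x\to\infty$,*

$$\varrho_2(x)=\varrho^2+B\,e^{-(P_0-P_1)x}+O\big(e^{-(P_0-P_1+\delta)x}\big).\tag{13}$$

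*The amplitude $B$ is analytic in $z$, and $B=-\gamma^2z^2+O(z^3)$.*

So $P_0-P_1$ is the inverse correlation length, except possibly at the isolated zeros of $B$.

**Proof.** Let $h=1/M$. By Lemma 3, $\operatorname{Tr}\mathcal T_h^{Mm}=\operatorname{Tr}\mathcal T^m$ for all $m\ge2$. Hence the $M$-th powers of the nonzero eigenvalues of $\mathcal T_h$ are the nonzero $\Lambda_j$.

The two leading eigenvalues of $\mathcal T_h$ are alone on their circles, so they are real. They are squares of the two leading eigenvalues of $\mathcal T_{h/2}$, so they are positive. Therefore

$$|\Theta(\ell)-e^{\ell P_0}-e^{\ell P_1}|\le\sum_{j\ge2}|\Lambda_j|^\ell$$

for rational $\ell\ge2$, and by continuity for all $\ell\ge2$. Since $\sum|\Lambda_j|^2<\infty$, this proves (12).

For $y\in[0,1)$, let $\mathcal S_y$ be $\mathcal T^2$ with an extra particle, of weight $z$, placed at $y$ in the intermediate block. The estimates in Lemma 3 show that $\mathcal S_y/z$ is entire in $z$ and bounded uniformly in $y$.

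On the circle of integer length $M$, the two-point density at $y$ and $m+y'$, for $2\le m\le M-2$, is

$$\operatorname{Tr}\big(\mathcal S_y\mathcal T^{m-2}\mathcal S_{y'}\mathcal T^{M-m-2}\big)\big/\operatorname{Tr}\mathcal T^M .$$

Let $M\to\infty$, and split off the two leading rank one projections from $\mathcal T^{m-2}$. This gives (13) with $x=m+y'-y$ and with an amplitude of the form $f(y)\tilde f(y')$.

By rotation invariance this amplitude is a real $1$-periodic function $B(y'-y)$. The product form implies $B(y'-y)B(0)=B(y')B(-y)$. So $B$ is a multiple of a bounded real character of the circle, hence a constant. Finally, $B/z^2$ is analytic. At $z=0$ it is the coefficient of $e^{-x}$ in $e^{-U(x)}$, namely $-\gamma^2$. ∎

**Proof of Lemma 3.** Consider the operator $F\mapsto e^{-c\cdot t}F(Dt+d)$ on $\mathcal F$. It is the product of $F\mapsto e^{-c\cdot t}F(D^{1/2}t)$ and the adjoint of $F\mapsto e^{\bar d\cdot t}F(D^{1/2}t)$. A Gaussian integral in each variable shows that the squared Hilbert–Schmidt norm of the first factor is

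$$\prod_k(1-D_k)^{-1}\exp\big(|c_k|^2/(1-D_k)\big).$$

So the product is of trace class, with norm at most $C\exp\big(C(|c|^2+|d|^2)\big)$. Together with (10), this proves the first assertion.

Another Gaussian integral gives its trace as $e^{-c\cdot t_*}/\det(1-D)$, where $t_*$ is the fixed point of $t\mapsto Dt+d$. A product of $m$ such operators has the same form, with $D^m$ in place of $D$. For blocks $\omega_1,\dots,\omega_m$, the fixed point is the field of their periodic repetition into the past. The resulting weight counts each interaction of the periodic configuration once per period. Integration over the blocks gives $\Xi_{mh}/\det(1-D^m)$. ∎

## 4. Morse Walls. The Baxter Equation

By a *solution of (2) with exponent $P$* we mean an entire solution $Q$, polynomially bounded for $\operatorname{Re}b\ge0$, such that

$$b^PQ(b)\to1\qquad(b\to+\infty).$$

An *analytic family* consists of solutions for which $Q$ and $P$ are holomorphic in $z$ near $0$, with the bound and the limit uniform in $z$.

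The substitution $Q(b)=\exp\big(-\int n(\lambda)\log(b+i\lambda)\,d\lambda\big)$, with $n$ even, turns (2) on the imaginary axis into (1), with $P=\int n$. The next theorem shows that (2) also contains the correlation length.

**Theorem 3.** *For $j=0$ and $j=1$ there is exactly one analytic family with $Q=b^j$ at $z=0$. Its exponent, continued analytically along $[0,z_*)$, is the function $P_j(z)$ of Theorem 2. Outside a discrete subset of this interval, $P_j(z)$ is itself the exponent of a solution of (2).*

The proof places the gas between two Morse walls, which are known to preserve integrability [17]. A *wall* is a function $W(x)=\alpha_1e^{-x}+\alpha_2e^{-2x}$, where either $\alpha_2>0$ and $\alpha_1\in\mathbb C$, or $\alpha_2=0$ and $\alpha_1>0$. Put

$$E=e^{-x},\qquad W_b=be^{-x}+\tfrac12e^{-2x},\qquad W^s(x)=W(x-s).$$

For an integer $m\ge1$, let $Y_m(W,W')$ be the grand partition function on the line in the external potential $W(x)+W'(m-x)$. Set

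$$G_m(W,W')=\exp\Big(-\sum_{k=1,2}\frac{\alpha_k\alpha_k'\,e^{-km}}{k\gamma^2}\Big)\,Y_m(W,W').$$

The prefactor is the interaction that the two walls would have if they were produced by distant particles. Reflection and translation give

$$G_m(W,W')=G_m(W',W)=G_m(W^s,W'^{-s}),\qquad G_{m+1}(W^1,W')=G_m(W,W').\tag{14}$$

**Lemma 4.** *There are bounded functionals $\langle W|$ and vectors $|W'\rangle$ such that $G_m(W,W')=\langle W|\mathcal T^m|W'\rangle$. They are entire in $z$, and in $\alpha_1$ when $\alpha_2>0$. They are weakly continuous in $(\alpha_1,\alpha_2)$ on the set $\alpha_1>0$, $\alpha_2\ge0$. If $|\alpha_1|=1$, $\operatorname{Re}\alpha_1\ge0$ and $0<\alpha_2\le1$, then $\langle W|$ has norm at most $C\alpha_2^{-C}$. All of this is locally uniform in $z$.*

The next identity replaces the Gallavotti–Marchioro formula [18], which was used in [3] for the rational potential.

**Lemma 5.** *For every $m\ge1$, the function $G(b,b')=G_m(W_b,W_{b'})$ satisfies*

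$$-(\partial_b+\partial_{b'})G\big|_{b'=-b}=\sqrt{2\pi}\,z\,e^{b^2/2}\,G(\gamma+b,\gamma-b).\tag{15}$$

**Proof of Theorem 3.** Let $\Lambda\ne0$ be a simple eigenvalue of $\mathcal T$, at any activity, with spectral projection $\Pi$. Put $g(W,W')=\langle W|\Pi|W'\rangle$. This is the residue at $\zeta=\Lambda$ of the meromorphic function $\sum_{m\ge1}\zeta^{-m-1}G_m(W,W')$.

The relations (14) and (15) are linear, with coefficients independent of $m$. So $g$ is symmetric, satisfies (15), and obeys

$$g(W^s,W'^{-s})=g(W,W'),\qquad\Lambda\,g(W^1,W')=g(W,W').$$

Suppose that $g(E,E)\ne0$, and put $\chi(W)=g(W,E)/g(E,E)$. Since $\Pi$ has rank one and $g$ is symmetric,

$$g(W,W')=g(E,E)\,\chi(W)\,\chi(W').$$

Substitution into (15) shows that $Q(b)=\chi(W_b)$ is an entire solution of (2).

Translation invariance gives $\chi(W^s)\chi(E^{-s})=\chi(W)$, and hence $\chi(W^s)=\chi(E^s)\chi(W)$. Thus $s\mapsto\chi(E^s)$ is a continuous character. It equals $e^{-sP}$ for some $P$, and $e^P=\Lambda$. Taking $s=\log|b|$, we find

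$$Q(b)=|b|^{-P}\,\chi\Big(\frac{b}{|b|}e^{-x}+\frac{e^{-2x}}{2|b|^2}\Big).$$

By Lemma 4, $Q$ is polynomially bounded for $\operatorname{Re}b\ge0$, and $b^PQ(b)\to\chi(E)=1$ as $b\to+\infty$. So $Q$ is a solution with exponent $P$.

At $z=0$ we have $Y_m=1$. Expanding the prefactor of $G_m$ gives $g=1$ for $\Lambda_0$ and $g=-\alpha_1\alpha_1'/\gamma^2$ for $\Lambda_1$. In both cases $g(E,E)\ne0$, and $Q=b^j$, $P=-j$.

The construction therefore gives an analytic family near $z=0$, with exponent $P_j$. It also applies on $(0,z_*)$ outside the discrete set of zeros of the analytic function $g(E,E)$. There the character is real, so again $P=P_j$.

It remains to prove uniqueness. Suppose that two families agree, in both $Q$ and $P$, below order $z^k$. Let $\Delta(b)$ and $\epsilon$ be the differences of their coefficients of order $z^k$. By Cauchy's estimates, $\Delta$ is entire and polynomially bounded for $\operatorname{Re}b\ge0$, and

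$$b^{-j}\Delta(b)+\epsilon\log b\to0\qquad(b\to+\infty).\tag{16}$$

For $j=0$, equation (2) gives $\Delta'(b)+\Delta'(-b)=0$, so $\Delta$ is even. For $j=1$, it gives $bV'-V=0$ for the even function $V(b)=\Delta(b)+\Delta(-b)$. Then $V=0$, so $\Delta$ is odd.

In either case $\Delta$ is polynomially bounded in the whole plane, hence a polynomial. Now (16) and the parity force $\epsilon=0$ and $\Delta=0$. ∎

The last argument shows that (2) determines the Taylor series of $P_1$ order by order, and Theorem 3 shows that this series converges. We carry out the first step. Let

$$\mathsf m(b)=\int_0^\infty e^{-a^2/2-ba}\,da,\qquad I'=-\mathsf m,\qquad I(b)+\log b\to0\quad(b\to+\infty).$$

Using $\mathsf m(b)+\mathsf m(-b)=\sqrt{2\pi}\,e^{b^2/2}$, one checks that the two families are

$$Q=1+zI(b)+O(z^2),\qquad Q=b+z\big((1-\gamma^2)\,b\,I(b)-\gamma^2\,\mathsf m(b)\big)+O(z^2).$$

Hence $P_0=z+O(z^2)$ and $P_1=-1+(1-\gamma^2)z+O(z^2)$. The inverse correlation length is $1+\gamma^2z+O(z^2)$.

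**Proof of Lemma 4.** Take $h=1$. Put $t^W_k=\alpha_ke^{k/2}/(\gamma\sqrt k)$ for $k=1,2$, and $t_k^W=0$ otherwise. Then $c(\omega)\cdot t^W=\sum_{y\in\omega}W(y)$. Define

$$\langle W|F\rangle=\sum_N\frac{z^N}{N!}\int_{(-\infty,0)^N}e^{-U(\mathbf x)-\sum W(x_j)}\,F\Big(\omega_{-1},\ t^W+\sum_{i\le-2}D^{-i-2}d(\omega_i)\Big)\,d^Nx,$$

where $\omega_i$ is the part of $\mathbf x$ in $[i,i+1)$, shifted to $[0,1)$. With $t'=Dt^{W'}$, define

$$|W'\rangle(\omega,t)=e^{-t'\cdot t-\sum_{y\in\omega}W'(1-y)}\sum_N\frac{z^N}{N!}\int_{(0,\infty)^N}e^{-U(\mathbf y)-U(\omega-1,\,\mathbf y)-c(\mathbf y)\cdot t-\sum W'(-y_j)}\,d^Ny .$$

Here $c(\mathbf y)$ is given by the same formula as $c(\omega)$.

In $\langle W|\mathcal T^m|W'\rangle$, every pair interaction and every interaction of a particle with a wall occurs once. The only additional factor is $\exp(-t'\cdot D^mt^W)$, which is the prefactor in $G_m$.

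To bound $\langle W|$, drop the interactions between different blocks and use (11). The second argument of $F$ satisfies $|t|^2\le C\big(|t^W|^2+\sum|\omega_i|^2\big)$. Apply the Schwarz inequality in $\omega_{-1}$. What remains is a product over $i\le-2$ of the integrals

$$\int|z|^{|\omega|}\exp\Big(C|\omega|^2-|\omega|\inf_{[i,i+1]}\operatorname{Re}W\Big)\,\nu(d\omega).$$

By (10) each of them is finite. It is at most $1+C\exp(-\inf\operatorname{Re}W)$ when the infimum is nonnegative. The product converges, since $\operatorname{Re}W$ grows exponentially at $-\infty$.

In the case singled out in the lemma, $\operatorname{Re}W\ge\alpha_2e^{-2x}$. There are $O(1+\log\alpha_2^{-1})$ blocks on which $\alpha_2e^{-2x}$ falls below $1$, and each contributes a bounded factor. The product over the other blocks is uniformly bounded. This gives the bound $C\alpha_2^{-C}$.

The vector $|W'\rangle$ is estimated in the same way, using the second formula in (11). Continuity and analyticity follow by dominated convergence. ∎

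**Proof of Lemma 5.** Put $q=e^{-m}$ and $a_j=e^{-x_j}$, and consider the entire function

$$Z_N(b,b')=\frac1{N!}\int_{\mathbb R^N}\exp\Big(-U(\mathbf x)-\sum_j\Big[\tfrac12\Big(a_j-\frac q{a_j}\Big)^2+ba_j+\frac{b'q}{a_j}\Big]\Big)\,d^Nx .$$

We first prove the recursion

$$-(\partial_b+\partial_{b'})Z_N\big|_{b'=-b}=\sqrt{2\pi}\,e^{b^2/2}\,Z_{N-1}(\gamma+b,\gamma-b).\tag{17}$$

Take $b=\varepsilon-i\eta$ and $b'=\varepsilon+i\eta$, with $\varepsilon>0$ and $\eta$ real. Let $w_0(p)=e^{-p^2/2}/\sqrt{2\pi}$. Restore the momenta by writing

$$e^{-(a-q/a)^2/2}=\int w_0(p)\,e^{-ip(a-q/a)}\,dp .$$

The integrand becomes

$$\det w_0(L)\,\exp\Big(-\operatorname{tr}\big[(b+iL)A\big]-q\operatorname{tr}\big[(b'-iL)A^{-1}\big]\Big),$$

and it is absolutely integrable. Change variables by (3) and (4), with $\ell=m$. The exponent becomes $-\sum_j(\zeta_ju_j+\bar\zeta_je^{-s_j}/u_j)$, where $\zeta_j=\varepsilon+i(\lambda_j-\eta)$. Rotating each ray of integration in $u_j$ gives

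$$Z_N(\varepsilon-i\eta,\varepsilon+i\eta)=\frac1{N!}\int\prod_jw_0(\lambda_j)\,K\Big(s_j-\log\big(\varepsilon^2+(\lambda_j-\eta)^2\big)\Big)\,d^N\lambda .\tag{18}$$

Apply $-\partial_\varepsilon$. By symmetry, we may let it act on the last factor and multiply by $N$. That factor becomes

$$w_0(\lambda_N)\,\frac{2\varepsilon}{\varepsilon^2+(\lambda_N-\eta)^2}\,K'\Big(s_N-\log\big(\varepsilon^2+(\lambda_N-\eta)^2\big)\Big).$$

Substitute $\lambda_N=\eta+\varepsilon y$ and let $\varepsilon\to0$. Then $K'\to1$, and the integral over $y$ contributes $2\pi w_0(\eta)$. In each of the other factors, the interaction with $\lambda_N$ combines with the logarithm:

$$\phi(\lambda_j-\eta)+\log(\lambda_j-\eta)^2=\log\big(\gamma^2+(\lambda_j-\eta)^2\big).$$

So these factors form (18) for $N-1$ particles, with $\varepsilon=\gamma$.

The limit is justified by dominated convergence. Indeed $K'\le1$, $w_0$ is bounded, and the $j$-th factor $K$ is at most $1+m+|\log(\lambda_j-\eta)^2|$. This proves (17) for imaginary $b$, and hence for all $b$.

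Finally, expanding the square in $Z_N$ shows that

$$G(b,b')=e^{-(bb'q+q^2/8)/\gamma^2}\sum_N(ze^{-q})^NZ_N(b,b').$$

The prefactor is annihilated by $\partial_b+\partial_{b'}$ at $b'=-b$. Its value at $(\gamma+b,\gamma-b)$ is $e^{-q}$ times its value at $(b,-b)$. This factor matches the $e^{-q}$ in the activity, so summing (17) over $N$ gives (15). ∎

Theorem 1 holds at every activity, whereas the correlation length has been identified only for $z<z_*$. We have no quantitative estimate of $z_*$. Beyond it, the proof of Theorem 3 still produces a solution of (2) from every simple nonzero eigenvalue with $g(E,E)\ne0$. We expect the whole spectrum of $\mathcal T$ to arise from solutions of (2), but we have not proved this.
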